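\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{facts}[thm]{Facts}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{theorem}[thm]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title{Frames, Means and Erasures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bodmann and Paulsen proved that two-uniform $(n,k)$-frames, when they
exist, are the uniform frames with the smallest $\ell^p$-average error
under two erasures, provided that $p>2+\sqrt5\,r$, where
$r=\sqrt{k(n-1)/(n-k)}$. We replace their variational proof by one
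application of the arithmetic-geometric mean inequality, which covers the
larger range $p\ge 2+2r$. For nontrivial real two-uniform frames, the
conclusion fails when $1<p<2+r$. We also obtain their two worst-case bounds
for an arbitrary number of erasures, with all cases of equality, by adding
up the rows of one eigenvalue equation.
\end{abstract}

\maketitle

\section{Introduction}

A Parseval frame encodes a vector by a redundant list of coefficients, so
that losing a few of them causes only a limited error. For one lost
coefficient, the best frames are those whose vectors have equal norms
\cite{CK,GKK}. For two, Holmes and Paulsen \cite{HP} showed that the
worst-case error is minimized by the {\it two-uniform} frames, if there are
any. These are the equiangular tight frames of Strohmer and Heath \cite{St}.

Bodmann and Paulsen \cite{BP} replaced the worst case by an $\ell^p$-average
over all pairs of erasures. They proved that two-uniform frames remain
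optimal for $p>2+\sqrt{5k(n-1)/(n-k)}$ \cite[Theorem~3.6]{BP}. We regard this
as their main theorem, and our principal aim is to simplify its proof. The
original argument reduces to two variables, analyzes a curve of solutions of
a Lagrange multiplier equation, and then rules out minimizers with zero
entries. We have found no other proof in the literature. Later work on
$\ell^p$-averages, such as \cite{MHM}, concerns dual frames and other
measures of the error operator.

Our proof consists of averaging a power of the inequality
$1-\theta+\theta t\ge t^\theta$. It works over both fields and lowers the
constant $\sqrt5$ to $2$. Its closest relatives are the proofs that
equiangular tight frames minimize the higher frame potentials \cite{EO,BH},
which apply H\"older's or Jensen's inequality to the second moment appearing
in Welch's bound \cite{We}. That argument does not apply directly here,
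because for no $p$ is the $p$-th power of the error a convex function of the
squared modulus of the inner product. The arithmetic-geometric mean
inequality supplies a linear minorant with the right point of contact. Such
minorants are the simplest instance of the linear programming method for
energy minimization, for which see \cite{CoK}.

The other general results of \cite{BP} that we treat are its two bounds for
the worst-case error under $m$ erasures \cite[Theorems~5.3 and~5.10]{BP}. The
first is singled out as a key result by Hoffman and Solazzo \cite{HS}, who
extend it to complex frames. The second rests on an extremal property of
graphs with one edge, later studied for signed graphs by Brunetti and
Stani\'c \cite{BS}. We give one short proof of both bounds. No result of
\cite{BP} is used in any of our proofs.

Section~2 collects the definitions and some elementary facts. The main
theorem is proved in Section~3, where we also show that some restriction of
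this order on $p$ is necessary. Section~4 contains the bounds for $m$
erasures, and Section~5 gives numerical values for particular frames.

\section{Preliminaries and Notation}

We fix a field $\bb F\in\{\bb R,\bb C\}$ and integers $1\le k<n$, and write
$$
 a=\frac kn,\qquad c=c_{n,k}=\sqrt{\frac{k(n-k)}{n^2(n-1)}},\qquad
 r=\frac ac=\sqrt{\frac{k(n-1)}{n-k}}\,.
$$

\begin{defn}
A family $F=\{f_1,\dots,f_n\}$ in $\bb F^k$ is an {\bf $(n,k)$-frame} if its
{\bf analysis operator} $V:\bb F^k\to\bb F^n$, given by
$(Vx)_i=\langle x,f_i\rangle$, is an isometry. The frame is {\bf uniform} if
all $f_i$ have the same norm.
\end{defn}

The Grammian $P=VV^*=(\langle f_j,f_i\rangle)$ is then an orthogonal
projection of rank $k$. Every such projection is a Grammian: take an
orthonormal basis of its range for the columns of $V$. Since $\tr P=k$, a
frame is uniform exactly when $\|f_i\|^2=a$ for all $i$.

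Let $\cl D_m$ be the set of $n\times n$ diagonal projections of rank $m$. If
the coefficients selected by $D\in\cl D_m$ are erased, then decoding with
$V^*$ leaves the error $V^*DVx$.

\begin{defn}
The {\bf $m$-erasure errors} of $F$ are
$$
 e_m^p(F)=\Bigl(\binom nm^{-1}\sum_{D\in\cl D_m}\|V^*DV\|^p\Bigr)^{1/p},
 \qquad e_m^\infty(F)=\max_{D\in\cl D_m}\|V^*DV\|,
$$
where $1\le p<\infty$ and $\|\cdot\|$ is the operator norm. Let
$\cl E_0^p(n,k)$ be the compact set of all $(n,k)$-frames. For
$1\le m\le n$, let $e_m^p(n,k)$ be the minimum of $e_m^p$ on
$\cl E_{m-1}^p(n,k)$, and let $\cl E_m^p(n,k)$ be the compact set on which it
is attained. A uniform frame is {\bf 2-uniform} if $\|V^*DV\|$ takes only one
value on $\cl D_2$.
\end{defn}

The following facts are standard; see \cite{CK,HP,BP}. We include their
verification.

\begin{facts}\label{facts}
{\rm
(i) Since $\|V^*DV\|=\|DV\|^2=\|DPD\|$ and $P\ge0$, the error $\|V^*DV\|$ is
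the largest eigenvalue of the principal submatrix of $P$ selected by $D$.

(ii) Uniform frames exist. Indeed, choose $S\subset\bb Z/n\bb Z$ with $k$
elements and $S=-S$. The matrix with $(j,l)$-entry
$\frac1n\sum_{s\in S}e^{2\pi i s(j-l)/n}$ is a real orthogonal projection of
rank $k$ with constant diagonal.

(iii) For $1<p\le\infty$, the set $\cl E_1^p(n,k)$ consists of the uniform
frames. To see this, note that the one-erasure errors $\|f_i\|^2$ have mean
$a$. Their $\ell^p$-average is therefore at least $a$, with equality exactly
when they are all equal, and equality occurs by (ii).

(iv) Let $F$ be uniform. By (i), erasing the pair $\{i,j\}$ gives the error
$a+|\langle f_i,f_j\rangle|$. Moreover,
\begin{equation}\label{moment}
 \sum_{i\ne j}|\langle f_i,f_j\rangle|^2=\tr P^2-na^2=k-\frac{k^2}{n}
 =n(n-1)c^2 .
\end{equation}
Hence $F$ is 2-uniform if and only if $|\langle f_i,f_j\rangle|=c$ for all
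$i\ne j$.
}
\end{facts}

\section{Frames and Two Erasures}

Since $2<\sqrt5$, the following theorem contains \cite[Theorem~3.6]{BP}.

\begin{theorem}\label{main}
Let $2+2r\le p\le\infty$. Every uniform $(n,k)$-frame $F$ satisfies
$$
 e_2^p(F)\ge \frac kn+c_{n,k},
$$
with equality if and only if $F$ is 2-uniform.

Consequently, if there is a 2-uniform $(n,k)$-frame, then
$e_2^p(n,k)=k/n+c_{n,k}$, and for $2\le m\le n$ all members of
$\cl E_m^p(n,k)$ are 2-uniform. If there is none, then
$e_2^p(n,k)>k/n+c_{n,k}$.
\end{theorem}

\begin{proof}
Put $\theta=c/(a+c)$, so that $2/\theta=2+2r\le p$. Let
$t_{ij}=|\langle f_i,f_j\rangle|/c$, and write $\avg$ for the average over
the pairs $i\ne j$. Then $\avg t_{ij}^2=1$ by \eqref{moment}. The weighted
arithmetic-geometric mean inequality for the numbers $1$ and $t_{ij}$ gives
$$
 \frac{a+|\langle f_i,f_j\rangle|}{a+c}=1-\theta+\theta t_{ij}
 \ \ge\ t_{ij}^{\,\theta},
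$$
with equality only if $t_{ij}=1$. As $\ell^p$-averages are nondecreasing in
$p$, we obtain
$$
 \Bigl(\frac{e_2^p(F)}{a+c}\Bigr)^{2/\theta}
 \ \ge\ \avg\,(1-\theta+\theta t_{ij})^{2/\theta}
 \ \ge\ \avg t_{ij}^2=1 .
$$
Equality forces every $t_{ij}$ to be $1$, which means that $F$ is 2-uniform.
Conversely, all two-erasure errors of a 2-uniform frame equal $a+c$.

The remaining assertions follow because $e_2^p(n,k)$ is the attained minimum
of $e_2^p$ over the uniform frames, by Facts~\ref{facts}(iii), and because
$\cl E_m^p(n,k)\subset\cl E_2^p(n,k)$ for $m\ge2$.
\end{proof}

\begin{remark}
The number $2+2r$ already occurs in the last step of the proof in \cite{BP},
where zero entries are excluded. The factor $\sqrt5$ comes from the
preceding analysis of critical points, which is not needed here.
\end{remark}

Theorem~\ref{main} does not extend to $p=2$ \cite[Proposition~3.8]{BP}. As a
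complement to the theorem, we show that for nontrivial real 2-uniform frames
its threshold is within a factor of two of the best possible. The dimension
count in the proof is that of Dykema and Strawn \cite{DS}.

\begin{proposition}\label{lower}
Let $\bb F=\bb R$, $2\le k\le n-2$ and $1<p<2+r$. Then $\cl E_2^p(n,k)$
contains no 2-uniform frame.
\end{proposition}

\begin{proof}
Suppose that $P$ is the Grammian of a 2-uniform frame. The real orthogonal
projections of rank $k$ form a manifold of dimension $k(n-k)$, whose tangent
vectors at $P$ are the matrices $XP-PX$ with $X$ skew-symmetric. Taking the
diagonal maps this manifold into an affine hyperplane of $\bb R^n$. A
diagonal matrix $\Lambda$ orthogonal to the range of the differential at $P$
satisfies $\tr(X(P\Lambda-\Lambda P))=0$ for all skew-symmetric $X$. Thus
$\Lambda$ commutes with $P$, and so it is scalar, since $P$ has no zero
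entry. The differential therefore has rank $n-1$. It follows that near $P$
the uniform Grammians form a manifold of dimension
$$k(n-k)-(n-1)=(k-1)(n-k-1)>0.$$
Only finitely many real Grammians are 2-uniform. Hence there are uniform
frames $F'$ that are not 2-uniform and whose Grammians are arbitrarily close
to $P$.

The function $\varphi(u)=(a+\sqrt u)^p$ has
$$
 \varphi''(c^2)=\frac{p\,(a+c)^{p-2}\bigl((p-2)c-a\bigr)}{4c^3}<0,
$$
so it is strictly concave on an interval about $c^2$. Choose $F'$ so that all
the numbers $|\langle f'_i,f'_j\rangle|^2$, $i\ne j$, lie in this interval.
They have mean $c^2$ and are not all equal. Jensen's inequality gives
$e_2^p(F')^p<\varphi(c^2)=(a+c)^p$, so $F'$ has a smaller error than every
2-uniform frame.
\end{proof}

\section{Graphs and Multiple Erasures}

We now turn to the worst-case error of a real 2-uniform frame under $m$
erasures. As in \cite{St,HP,BP}, the signs of the inner products are recorded
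by a graph.

\begin{defn}
The {\bf graph $G_F$} of a real 2-uniform frame $F$ has vertices
$1,\dots,n$, with $i\sim j$ when $\langle f_i,f_j\rangle=-c$. For any graph
$G$, let $H_G$ be the matrix with entry $-1$ at adjacent pairs and $1$
everywhere else, including the diagonal. Let $\mu(G)$ be its largest
eigenvalue. To {\bf switch} $G$ is to conjugate $H_G$ by a diagonal matrix of
signs.
\end{defn}

We have $P=(a-c)I+cH_{G_F}$. By Facts~\ref{facts}(i),
\begin{equation}\label{graph}
 e_m^\infty(F)=a+c\,\bigl(\max_G\mu(G)-1\bigr),
\end{equation}
where $G$ runs over the induced subgraphs of $G_F$ on $m$ vertices.

Switching preserves $\mu(G)$. It replaces the edge set by its symmetric
difference with that of a complete bipartite graph on the same vertices,
where one of the two parts may be empty. Thus $G$ can be switched to have no
edges exactly when it is complete bipartite. It can be switched to have one
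edge exactly when it differs from a complete bipartite graph by one edge,
added or removed.

The proof of the next lemma begins with the familiar step of switching an
eigenvector to make it nonnegative; see \cite{BP,Sta}. The resulting equation
\eqref{eigen} is used, in a different normalization and for another extremal
problem, by Wang and Belardo \cite[Section~3]{WB}. Adding its rows takes the
place of the comparison of quadratic forms and the computation of a spectrum
in \cite[Lemma~5.9 and Theorem~5.10]{BP}.

\begin{lemma}\label{index}
Let $G$ be a graph on $m$ vertices.
\begin{itemize}
\item[i)] We have $\mu(G)\le m$, with equality if and only if $G$ is complete
bipartite.
\item[ii)] If $m\ge3$ and $G$ is not complete bipartite, then
$$\mu(G)\le\mu_m:=\frac m2-1+\sqrt{\frac{m^2}4+m-3},$$
with equality if and only if $G$ differs from a complete bipartite graph by
one edge.
\end{itemize}
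\end{lemma}

\begin{proof}
Put $\mu=\mu(G)$, which is positive since $\tr H_G=m$. After switching, we
may take an eigenvector $x$ for $\mu$ with $x_i\ge0$ and $\sum_ix_i=1$. The
equation $H_Gx=\mu x$ then reads
\begin{equation}\label{eigen}
 \mu x_i+2\sum_{j\sim i}x_j=1,\qquad i=1,\dots,m .
\end{equation}

i) Adding the inequalities $\mu x_i\le1$ gives $\mu\le m$. If $\mu=m$, then
every $x_i$ equals $1/m$, and \eqref{eigen} shows that there are no edges.
Conversely, if there are no edges, then $H_G$ is the matrix of all ones and
$\mu=m$.

ii) Now there is an edge, say $\{1,2\}$. From \eqref{eigen} we get
$(\mu+2)(x_1+x_2)\le2$, and $\mu x_i\le1$ for $i\ge3$. Therefore
$$
 1=\sum_ix_i\le\frac2{\mu+2}+\frac{m-2}{\mu}\,.
$$
The right side is strictly decreasing for $\mu>0$ and equals $1$ at $\mu_m$,
the positive root of $\mu^2=(m-2)(\mu+2)$. Hence $\mu\le\mu_m$.

If $\mu=\mu_m$, then $x_j=1/\mu>0$ for $j\ge3$, and all terms that we dropped
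from \eqref{eigen} vanish. A second edge would have an endpoint $j\ge3$, and
the term $2x_j$ would have been dropped at its other endpoint. So there is
only one edge. Conversely, if $\{1,2\}$ is the only edge, then the vector with
$x_1=x_2=1/(\mu_m+2)$ and $x_j=1/\mu_m$ for $j\ge3$ has sum $1$ and satisfies
\eqref{eigen} with $\mu=\mu_m$. Thus $\mu_m$ is an eigenvalue.
\end{proof}

This yields \cite[Theorems~5.3 and~5.10]{BP}. In the second of these, the
condition for equality is stated only as a sufficient one.

\begin{theorem}\label{worst}
Let $F$ be a real 2-uniform $(n,k)$-frame and $1\le m\le n$. Then
$$e_m^\infty(F)\le\frac kn+(m-1)\,c_{n,k},$$
and this bound is attained if and only if some $m$ vertices of $G_F$ induce a
complete bipartite graph. If $m\ge3$ and there are no such vertices, then
$$
 e_m^\infty(F)\le\frac kn+c_{n,k}\Bigl(\frac m2-2+\sqrt{\frac{m^2}4+m-3}\Bigr),
$$
and this bound is attained if and only if some $m$ vertices induce a graph
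that differs from a complete bipartite graph by one edge.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{index} to each graph in \eqref{graph}.
\end{proof}

\section{Thresholds and Bounds for Concrete Frames}

Table~\ref{tab} compares the thresholds for some of the real 2-uniform frames
listed in \cite{BP}. These frames are not optimal for $1<p<2+r$, and they are
optimal for $p\ge2+2r$. We do not determine what happens between these two
values.

\begin{table}[ht]
\caption{Thresholds for the exponent $p$, to two decimals}\label{tab}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$(n,k)$ & $r$ & $2+r$ & $2+2r$ & $2+\sqrt5\,r$\\ \hline
$(6,3)$ & $\sqrt5$ & 4.24 & 6.47 & 7\\
$(16,6)$, $(28,7)$ & 3 & 5 & 8 & 8.71\\
$(26,13)$, $(36,15)$, $(276,23)$ & 5 & 7 & 12 & 13.18\\
$(36,21)$ & 7 & 9 & 16 & 17.65\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{example}
For $(n,k)=(36,15)$ we have $a=5/12$ and $c=1/12$. By Theorem~\ref{main}, for
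every $p\ge12$ the set $\cl E_2^p(36,15)$ consists of the 2-uniform frames,
and $e_2^p(36,15)=1/2$. Let $F$ be a real frame of this kind. If $G_F$ has no
induced complete bipartite subgraph on seven vertices, then it has none on
eight, and Theorem~\ref{worst} gives
$$
 e_7^\infty(F)\le\frac{13+\sqrt{65}}{24},\qquad
 e_8^\infty(F)\le\frac{7+\sqrt{21}}{12}<1 .
$$
Bodmann and Paulsen found by computer that five of the 227 equivalence
classes they examined have this property \cite[Section~6]{BP}. We have not
repeated that enumeration, and none of the results above depends on it.
\end{example}

\end{document}
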